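\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eit}{e^{it\Delta}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pointwise Schr\"odinger convergence in $\ZR^2$]{An elementary proof of pointwise Schr\"odinger convergence in $\ZR^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Du, Guth and Li that free Schr\"odinger waves with data in $H^s(\ZR^2)$, $s>1/3$, converge almost everywhere to their data. The tools are Plancherel's theorem, H\"older's inequality and rescaling. No decoupling or restriction theorem is quoted, and there is no polynomial partitioning, wave packet decomposition or dyadic pigeonholing.
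\end{abstract}

\maketitle

\section{Introduction}

On $\ZR^2\times\ZR$, the equation $iu_t=\Delta u$ with initial datum $f$ is solved by
$$
\eit f(x)=(2\pi)^{-2}\int e^{i(x\cdot\xi+t|\xi|^2)}\wh f(\xi)\,d\xi ,
$$
where the integral means the limit of the integrals over $|\xi|\le 2^k$. Carleson \cite{C} asked how much Sobolev regularity forces this solution to converge to $f$ almost everywhere as $t\to0$. Our purpose is to give a simple proof of the main result of \cite{DGL}.

\begin{theorem}[Du--Guth--Li]\label{conv}
If $s>1/3$ and $f\in H^s(\ZR^2)$, then $\eit f(x)\to f(x)$ as $t\to 0$ for almost every $x\in\ZR^2$.
\end{theorem}

\noindent By an example of Bourgain \cite{B16}, the number $1/3$ cannot be lowered.

On the line the answer is $s\ge1/4$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. In the plane, Sj\"olin \cite{S} and Vega \cite{V} reached $s>1/2$, and Lee \cite{Lee} reached $s>3/8$. Du, Guth and Li proved Theorem \ref{conv} by polynomial partitioning and refined Strichartz estimates, which they derived from the decoupling theorem of Bourgain and Demeter \cite{BD}. Du and Zhang \cite{DZ}, building on \cite{BG,B13}, found a second proof that works in every dimension. The simplest earlier proof we know is the direct form of their argument, presented by Hickman \cite{H}. It combines decoupling, the multilinear restriction theorem of Bennett, Carbery and Tao \cite{BCT}, a wave packet decomposition and several rounds of pigeonholing. A recent preprint \cite{O} announces the endpoint case $s=1/3$; we have not examined its proof and do not use it.

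As usual, convergence comes from a maximal inequality.

\begin{theorem}\label{max}
If $s>1/3$ and $f\in H^s(\ZR^2)$, then
$$
\Big\|\sup_{t\in\ZR}|\eit f|\Big\|_{L^2(B(0,1))}\le C_s\|f\|_{H^s}.
$$
\end{theorem}

\noindent The route taken in \cite{DGL} passes through an $L^3$ maximal inequality. Like \cite{DZ}, we do not recover that inequality. The $L^2$ bound gives Theorem \ref{conv} in full.

The proof runs as follows. We estimate $\int|F|^2w$, where $\wh F$ is supported near the paraboloid and $w^{3/2}$ is distributed like a two-dimensional measure. On a cube of large constant size, H\"older's inequality replaces this integral by the square of an $L^6$ norm. We bound that square by a sum over the pieces $F_I$ of $F$ with frequency in small squares $I$, plus a trilinear term. Duality turns each piece back into a weighted $L^2$ integral, to which we apply rescaling and induction. The trilinear term is handled by the Loomis--Whitney inequality.

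This plan, including the exponent $6$, is that of Du and Zhang, and Theorem \ref{main} below is a weighted form of a case of \cite[Corollary 1.7]{DZ}. Three changes make the proof simpler.

\begin{enumerate}
\item The induction does not need decoupling at a prescribed scale. It can absorb a sum over the scales $K^{-1},K^{-2},K^{-4},\dots,K^{-2^n}$. This weaker inequality follows from $n$ applications of orthogonality and Cauchy--Schwarz, so no decoupling constant has to be estimated.
\item We expand $\int|F_I|^2|F_J|^4$ directly in $\ZR^3$. An off-diagonal term survives only if three frequencies form a nearly isosceles triangle, and then they cannot be collinear. So the trilinear term appears by itself, and there is no need to sort cubes into broad and narrow ones or to reduce the dimension.
\item The class of weights is stable under the passage from $L^2$ to $L^6$ and back. This replaces both the wave packets and the pigeonholing.
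\end{enumerate}

Several ideas are borrowed. The integral $\int|F_I|^2|F_J|^4$, its orthogonality at the squared scale, and the exchange of $I$ and $J$ by Cauchy--Schwarz come from the proofs of decoupling by Z.~K.~Li \cite{Li} and Guo--Li--Yung--Zorin-Kranich \cite{GLYZ}, which follow Wooley's efficient congruencing \cite{W}. The reduction to such integrals is the argument of Bourgain and Guth \cite{BG}. Section \ref{sec-tri} proves a form of the trilinear estimate of \cite{BCT} by the iteration of Guth \cite{G} and Bejenaru \cite{Be}, applied here to averages of $|F|^2$. Weights in $L^{3/2}$ occur as a dual form of refined decoupling in Carbery--Iliopoulou--Wang \cite{CIW}. Kim \cite{K} also runs the Du--Zhang induction with weighted $L^2$ norms, using refined decoupling as an input.

\section{Main inductive estimate}

We write $z=(x,t)$ for points of $\ZR^3$ and $(\xi,\tau)$ for the dual variables. Squares and cubes are closed and axis-parallel, $\ell(P)$ is the side length of $P$, and $z_P$ is the center of a cube $P$. Constants implied by $\lesssim$ and $\sim$ are absolute, except for any dependence shown by subscripts.

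Let $I_0=[-\frac12,\frac12]^2$. For $R\ge1$, let $\cF(R)$ be the space of $F\in L^2(\ZR^3)$ with Fourier support in
$$
\big\{(\xi,\tau):\ \xi\in I_0,\ \big|\tau-|\xi|^2\big|\le 1/R\big\}.
$$
For a square $I\subset I_0$, define $F_I$ by restricting $\wh F$ to $\xi\in I$. A measurable function $w\ge0$ on $\ZR^3$ is \emph{$N$-admissible} if
$$
\int_P w^{3/2}\le \ell(P)^2\qquad\text{for every cube $P$ with }\ell(P)\ge N.
$$
Leaving out the small cubes allows us to rearrange $w$ below scale $N$ during the induction.

\begin{theorem}\label{main}
For every $\eps>0$ there are $N\ge1$ and $C_\eps$ such that
$$
\int|F|^2w\le C_\eps R^{-1/3+\eps}\|F\|_2^2
$$
for all $R\ge1$, all $F\in\cF(R)$ and all $N$-admissible $w$.
\end{theorem}

We first deduce Theorems \ref{conv} and \ref{max}. Suppose that $\wh f$ is supported in $\{\frac18\le|\xi|\le\frac14\}$, and let $R\ge4$. Take a Schwartz function $\eta$ on $\ZR^2$ with $|\eta|\ge1$ on $B(0,1)$ and with Fourier support in $B(0,1)$. Set
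$$
F(x,t)=\eta(x/R)\,\eit f(x).
$$
Then $\|F\|_2^2\lesssim R\|f\|_2^2$, which is the classical local smoothing estimate. To check it, split $\wh f$ into four pieces, so that by symmetry we may assume $\xi_1\ge\frac1{16}$ on its support. There the map $\xi\mapsto(\xi_2,|\xi|^2)$ is injective with Jacobian $\sim1$. Plancherel's theorem in $(x_2,t)$ gives $\iint|\eit f|^2\,dx_2\,dt\lesssim\|f\|_2^2$ for every $x_1$, and we integrate this against $\sup_{x_2}|\eta(x/R)|^2\,dx_1$.

Multiplication by $\eta(x/R)$ moves $\xi$ by at most $1/R$, and hence moves $|\xi|^2$ by at most $1/R$. So $F$ and $\partial_tF$ belong to $\cF(R)$, and $\|\partial_tF\|_2\lesssim\|F\|_2$. Given a measurable function $t(x)$, let $w$ be the indicator of $\{|t-t(x)|\le\frac12\}$. This weight is $N$-admissible for every $N$. The Sobolev inequality on a unit time interval and Theorem \ref{main} give
$$
\int|F(x,t(x))|^2\,dx\lesssim\int\big(|F|^2+|\partial_tF|^2\big)w\lesssim_\eps R^{2/3+\eps}\|f\|_2^2 .
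$$
Since $F$ is continuous and $t(x)$ is arbitrary,
\begin{equation}\label{maxR}
\Big\|\sup_{t}|\eit f|\Big\|_{L^2(B(0,R))}\lesssim_\eps R^{1/3+\eps}\|f\|_2 .
\end{equation}

Now let $f\in H^s$ and $0<\eps<s-\frac13$. Write $f=\sum_{k\ge0}f_k$, where $\wh{f_0}$ is the restriction of $\wh f$ to $|\xi|\le1$ and, for $k\ge1$, $\wh{f_k}$ is its restriction to $2^{k-1}<|\xi|\le2^k$. Applying \eqref{maxR} to $f_k(\cdot/R)$ with $R=2^{k+2}$ and scaling back, we get
$$
\Big\|\sup_t|\eit f_k|\Big\|_{L^2(B(0,1))}\lesssim_{\eps,s} 2^{k(1/3+\eps-s)}\|f\|_{H^s}
$$
for $k\ge1$. For $k=0$ this holds by Cauchy--Schwarz. Summing in $k$ proves Theorem \ref{max}. It also shows that, for almost every $x\in B(0,1)$, the series $\sum_k\eit f_k(x)$ converges uniformly in $t$. Its terms are continuous in $t$, and its sum at $t=0$ is $f(x)$ almost everywhere. Theorem \ref{conv} follows by translation invariance.

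It remains to prove Theorem \ref{main}. Sections \ref{sec-loc} and \ref{sec-six} supply the tools. Section \ref{sec-ind} closes the induction, given a trilinear estimate that is proved in Section \ref{sec-tri}.

\section{Localization and parabolic rescaling}\label{sec-loc}

Fix $N\ge1$, and call $N$-admissible weights simply \emph{admissible}. Let $A(R)$ be the least constant such that
$$
\int|F|^2w\le A(R)\|F\|_2^2
$$
for all $F\in\cF(R)$ and all admissible $w$.

We use one bump function $\omega$ on $\ZR^3$, with
$$
\omega(z)\sim(1+|z|)^{-4},\qquad \operatorname{supp}\wh\omega\subset B(0,1).
$$
For example, take $\omega=(1+|\cdot|)^{-4}*|\psi|^2$, where $\psi\neq0$ is a Schwartz function with Fourier support in $B(0,\frac12)$. The letter $Q$ always denotes a lattice cube of side $N$. Put
$$
\omega_Q(z)=\omega\Big(\frac{z-z_Q}N\Big),\qquad w_Q=\|w\|_{L^{3/2}(Q)} .
$$
Then $\omega_Q\gtrsim1$ on $Q$ and $\sum_Q\omega_Q\lesssim1$. By H\"older's inequality on each $Q$,
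\begin{equation}\label{holder}
\int|F|^2w\lesssim\sum_Qw_Q\|\omega_QF\|_6^2 .
\end{equation}
If $F\in\cF(R)$, then $\omega_QF$ has Fourier support in a fixed ball, so Bernstein's inequality gives
\begin{equation}\label{bern}
\|\omega_QF\|_6^2\lesssim\|\omega_QF\|_2^2\lesssim\int|F|^2\omega_Q .
\end{equation}
Since $w_Q\le N^{4/3}$ for admissible $w$, we obtain the base of the induction:
\begin{equation}\label{base}
A(R)\lesssim N^{4/3}\qquad\text{for all }R\ge1.
\end{equation}

The next lemma reverses \eqref{holder} at the cost of changing the weight.

\begin{lemma}\label{dual}
For each $F\in\cF(R)$ and each admissible $w$, there is an admissible $w'$ with
$$
\sum_Qw_Q\|\omega_QF\|_6^2\lesssim\int|F|^2w' .
$$
\end{lemma}

\begin{proof}
We may assume $F\ne0$. Let $h_Q=|\omega_QF|^4/\|\omega_QF\|_6^4$, so that $\int h_Q^{3/2}=1$. The left side equals $\int|F|^2W$, where $W=\sum_Qw_Q\,\omega_Q^2h_Q$. Since $\sum_Q\omega_Q\lesssim1$, H\"older's inequality gives $W^{3/2}\lesssim\sum_Q\omega_Q\,w_Q^{3/2}h_Q^{3/2}$. So for a cube $P$ of side $\rho\ge N$,
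$$
\int_PW^{3/2}\lesssim\sum_Q\big(\sup_P\omega_Q\big)\int_Qw^{3/2}
\lesssim\int\Big(1+\frac{\dist(z,P)}\rho\Big)^{-4}w(z)^{3/2}\,dz\lesssim\rho^2 .
$$
For the last step, tile $\ZR^3$ by translates of $P$. We take $w'$ to be a small absolute constant times $W$.
\end{proof}

\begin{lemma}\label{rescale}
Let $I\subset I_0$ be a square of side $1/k$, with $k$ an integer, and let $R\ge k^2$. For $F\in\cF(R)$ and admissible $w$,
$$
\int|F_I|^2w\lesssim k^{-2/3}A(R/k^2)\|F_I\|_2^2 .
$$
\end{lemma}

\begin{proof}
Let $c$ be the center of $I$, and write $(x,t)=L(x',t')=(kx'-2k^2t'c,\ k^2t')$. If $\xi=c+\xi'/k$ and $\tau=|\xi|^2+h$, then
$$
x\cdot\xi+t\tau=(x\cdot c+t|c|^2)+x'\cdot\xi'+t'(|\xi'|^2+k^2h).
$$
Hence $|F_I\circ L|=|G|$ for some $G\in\cF(R/k^2)$.

Let $P$ be a cube of side $\rho\ge N$. Cutting $P$ into $k$ horizontal slices, we see that $L(P)$ is covered by $O(k)$ cubes of side $k\rho$. As $\det L=k^4$,
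$$
\int_P(w\circ L)^{3/2}\lesssim k^{-4}\cdot k\cdot(k\rho)^2=k^{-1}\rho^2 .
$$
So a small absolute constant times $k^{2/3}\,w\circ L$ is admissible, and
$$
\int|G|^2\,(w\circ L)\lesssim k^{-2/3}A(R/k^2)\|G\|_2^2 .
$$
Changing variables on both sides gives the lemma.
\end{proof}

\section{A local $L^6$ inequality using orthogonality}\label{sec-six}

It suffices to prove Theorem \ref{main} for $\eps=18/n$, where $n$ is a positive integer. Let $K$ be a large integer, and set
$$
K_j=K^{2^j}\quad(0\le j\le n),\qquad N=K_n .
$$
Let $\cP_j$ be the partition of $I_0$ into squares of side $1/K_j$, and let $\cP=\cP_0\cup\dots\cup\cP_n$. Three squares are \emph{transverse} if no line meets all of them.

\begin{proposition}\label{six}
Suppose that $K$ is larger than a suitable absolute constant. If $R\ge N$ and $F\in\cF(R)$, then for every $Q$,
$$
\|\omega_QF\|_6^2\lesssim\sum_{I\in\cP}\ell(I)^{-\eps}\|\omega_QF_I\|_6^2
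+N^{11}\max_{\substack{I_1,I_2,I_3\in\cP\\ \mathrm{transverse}}}\ \prod_{i=1}^3\|\omega_QF_{I_i}\|_6^{2/3}.
$$
\end{proposition}

Fix $F$ and $Q$, and let $T$ be the maximum on the right. Write
$$
G_I=\omega_QF_I,\qquad a_I=\|G_I\|_6^2,\qquad b(I,J)=\int|G_I|^2|G_J|^4 .
$$
Call $(I,J)$ a \emph{pair of level $j$} if $J\in\cP_j$, $I\in\cP_0\cup\dots\cup\cP_j$ and $\dist(I,J)\ge1/K$. The following lemma passes from one level to the next.

\begin{lemma}\label{swap}
There is an absolute constant $C_0$ such that, for every pair $(I,J)$ of level $j<n$,
$$
b(I,J)\le a_J^{3/2}\Big(C_0K^2\sum_{I'\in\cP_{j+1},\,I'\subset I}b(J,I')^{1/2}+N^4T^{3/2}\Big).
$$
\end{lemma}

\begin{proof}
With $I'$ and $I''$ ranging over the squares of $\cP_{j+1}$ inside $I$,
\begin{equation}\label{expand}
b(I,J)=\sum_{I',I''}\int G_{I'}G_J^2\ \overline{G_{I''}G_J^2}.
\end{equation}
There are at most $N^4$ terms. If $I',I'',J$ are transverse, then by H\"older's inequality the term has modulus at most $a_{I'}^{1/2}a_{I''}^{1/2}a_J^2\le T^{3/2}a_J^{3/2}$.

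Consider a nonzero term for which $I',I'',J$ are not transverse. Choose collinear points $\xi'\in I'$, $\xi''\in I''$ and $\xi_0\in J$. We claim that
\begin{equation}\label{near}
|\xi'-\xi''|\lesssim K/K_{j+1}.
\end{equation}
The affine function $\lambda(\xi,\tau)=\tau-2\xi_0\cdot\xi+|\xi_0|^2$ has bounded gradient and equals $|\xi-\xi_0|^2$ on the paraboloid. The Fourier supports of $G_{I'}$, $G_{I''}$, $G_J$ lie within $2/N\le2/K_{j+1}$ of the parts of the paraboloid above $I'$, $I''$, $J$. Also $\ell(I')=\ell(I'')=\ell(J)^2=1/K_{j+1}$. So on these three supports $\lambda$ equals
$$
|\xi'-\xi_0|^2,\qquad|\xi''-\xi_0|^2,\qquad0,
$$
respectively, up to an error $O(1/K_{j+1})$. As the term is nonzero, Plancherel's theorem shows that the Fourier supports of $G_{I'}G_J^2$ and $G_{I''}G_J^2$ meet. Thus $\zeta'+\zeta_1+\zeta_2=\zeta''+\zeta_3+\zeta_4$ for some frequencies $\zeta'$ of $G_{I'}$, $\zeta''$ of $G_{I''}$ and $\zeta_1,\dots,\zeta_4$ of $G_J$. The values of $\lambda$ on the two triples have the same sum, so
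$$
\big||\xi'-\xi_0|^2-|\xi''-\xi_0|^2\big|\lesssim1/K_{j+1}.
$$
The point $\xi_0$ is not between $\xi'$ and $\xi''$, because it lies outside the convex set $I$. The left side is therefore
$$
|\xi'-\xi''|\big(|\xi'-\xi_0|+|\xi''-\xi_0|\big)\ge|\xi'-\xi''|/K,
$$
which proves \eqref{near}.

By \eqref{near}, each square of $\cP_{j+1}$ occurs in only $O(K^2)$ nonzero, non-transverse terms of \eqref{expand}. Each such term has modulus at most $\frac12(b(I',J)+b(I'',J))$, so together they contribute at most $C_0K^2\sum_{I'}b(I',J)$. Finally, by Cauchy--Schwarz,
\[
b(I',J)=\int\big(|G_J||G_{I'}|^2\big)\,|G_J|^3\le b(J,I')^{1/2}a_J^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
Assume that $K\ge2$ and $C_0K^2+1\le K^3$. For $I\in\cP$, put
$$
m(I)=\sum_{I'\in\cP,\ I'\subset I}\big(\ell(I')^{-\eps}a_{I'}+N^9T\big).
$$
Then $a_I\le\ell(I)^\eps m(I)$ and $T\le N^{-9}m(I)$. Moreover, the sum of $m$ over non-overlapping subsquares of $I$ is at most $m(I)$. We show by downward induction on $j$ that every pair of level $j$ satisfies
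\begin{equation}\label{down}
b(I,J)\le\beta_j\,m(I)\,m(J)^2,\qquad\text{where }\beta_j=K^6K_j^{-(n-j)\eps}.
\end{equation}

For $j=n$ this follows from H\"older's inequality, $b(I,J)\le a_Ia_J^2$. Let $j<n$. The pairs $(J,I')$ in Lemma \ref{swap} have level $j+1$, so
$$
\sum_{I'}b(J,I')^{1/2}\le\beta_{j+1}^{1/2}\,m(J)^{1/2}\,m(I).
$$
The same bound holds for $N^4T^{3/2}$, since $N^4T^{3/2}\le N^{-9}m(J)^{1/2}m(I)$ and $\beta_{j+1}\ge N^{-n\eps}=N^{-18}$. Also $a_J^{3/2}\le K_j^{-\eps}m(J)^{3/2}$. Lemma \ref{swap} now gives
$$
b(I,J)\le K^3K_j^{-\eps}\beta_{j+1}^{1/2}\,m(I)\,m(J)^2=\beta_j\,m(I)\,m(J)^2,
$$
where we used $K_{j+1}=K_j^2$. This proves \eqref{down}. Note that $\beta_0=K^{-12}$.

At a given point of $\ZR^3$, choose $J\in\cP_0$ for which $|G_J|$ is largest. At most nine squares of $\cP_0$ meet $J$. Every other $I\in\cP_0$ forms a pair of level $0$ with $J$, and satisfies $|G_I|^6\le|G_I|^2|G_J|^4$ at that point. Since $\#\cP_0=K^2$, we have everywhere
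$$
|\omega_QF|^6\lesssim\sum_{J\in\cP_0}|G_J|^6+K^{12}\sum_{(I,J)\text{ of level }0}|G_I|^2|G_J|^4 .
$$
Integrating and using \eqref{down}, we get $\|\omega_QF\|_6^6\lesssim\big(\sum_{J\in\cP_0}m(J)\big)^3$. The proposition follows because $\#\cP\le2N^2$.
\end{proof}

\section{Linear and trilinear contributions}\label{sec-ind}

The trilinear term in Proposition \ref{six} is controlled by the following estimate, whose proof is given in Section \ref{sec-tri}.

\begin{proposition}\label{tri}
Let $I_1,I_2,I_3\subset I_0$ be transverse squares. There is a constant $C$, depending only on these squares, $N$ and $\eps$, such that
$$
\sum_Qw_Q\prod_{i=1}^3\|\omega_QF_{I_i}\|_6^{2/3}\le CR^{-1/3+\eps}\|F\|_2^2
$$
for all $R\ge N$, all $F\in\cF(R)$ and all admissible $w$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R\ge N^2$, let $F\in\cF(R)$, and let $w$ be admissible. For $I\in\cP_j$, Lemma \ref{dual} applied to $F_I$, followed by Lemma \ref{rescale}, gives
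$$
\sum_Qw_Q\|\omega_QF_I\|_6^2\lesssim K_j^{-2/3}A(R/K_j^2)\|F_I\|_2^2 .
$$
Insert Proposition \ref{six} into \eqref{holder}. For the linear terms, use the last bound and $\sum_{I\in\cP_j}\|F_I\|_2^2=\|F\|_2^2$. For the trilinear term, apply Proposition \ref{tri} to each of the finitely many transverse triples in $\cP$. The result is
$$
A(R)\le C_1\sum_{j=0}^nK_j^{\eps-2/3}A(R/K_j^2)+C_2R^{-1/3+\eps},
$$
where $C_1$ is absolute and $C_2$ depends only on $K$ and $\eps$. In terms of $\tilde A(R)=R^{1/3-\eps}A(R)$, this reads
$$
\tilde A(R)\le C_1\sum_{j=0}^nK_j^{-\eps}\tilde A(R/K_j^2)+C_2 .
$$
Fix $K=K(\eps)$ so large that Proposition \ref{six} applies and $C_1(n+1)K^{-\eps}\le\frac12$. Then
$$
\tilde A(R)\le\tfrac12\sup_{1\le r\le R/2}\tilde A(r)+C_2\qquad\text{for }R\ge N^2.
$$
By \eqref{base}, $\tilde A$ is bounded on $[1,N^2]$ by some $C_3=C_3(\eps)$. Induction over dyadic ranges of $R$ gives $\tilde A(R)\le\max(2C_2,C_3)$ for all $R\ge1$.
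\end{proof}

\section{Trilinear estimate for transverse squares}\label{sec-tri}

In this section we prove Proposition \ref{tri}. We use the Loomis--Whitney inequality \cite{LW}, which follows from two applications of Cauchy--Schwarz: for $h_1,h_2,h_3\ge0$,
\begin{equation}\label{LW}
\int_{\ZR^3}\big(h_1(y_2,y_3)\,h_2(y_1,y_3)\,h_3(y_1,y_2)\big)^{1/2}dy\le\prod_{i=1}^3\Big(\int_{\ZR^2}h_i\Big)^{1/2}.
\end{equation}

Let $v(\xi)=(-2\xi,1)$. Three such vectors are linearly dependent exactly when the three points $\xi$ are collinear. By compactness there is $\nu>0$ with
$$
|\det(v(\xi_1),v(\xi_2),v(\xi_3))|\ge\nu\qquad\text{whenever }\xi_i\in I_i .
$$
Let $M\ge2$ be an integer, to be chosen in terms of $\nu$ and $\eps$. Cut each $I_i$ into $M^2$ equal squares. By the triangle inequality, at the cost of a factor $M^6$, it suffices to prove the estimate with each $I_i$ replaced by one of its subsquares $\theta_i$. Let $c_i$ be the center of $\theta_i$, and let $v_i=v(c_i)$.

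Define the averages
$$
g_{i,r}=|F_{\theta_i}|^2*\phi_r,\qquad\text{where }\phi_r(z)=r^{-3}\omega(z/r).
$$
The values of $g_{i,r}$ on any cube of side $r$ are comparable, and $\int g_{i,r}\lesssim\|F\|_2^2$. We also have
\begin{equation}\label{semigroup}
\phi_r*\phi_\rho\lesssim\phi_\rho\qquad\text{for }r\le\rho .
\end{equation}
This is clear at points $|z|\le\rho$. If $|z|>\rho$, then one of the two factors in the convolution is evaluated at a point of norm at least $|z|/2$, where it is $O(\rho|z|^{-4})$, and the other factor has integral $O(1)$.

\begin{lemma}\label{step}
There is $C_\nu\ge1$, depending only on $\nu$, such that if $\rho=Mr\le R$ and $P$ is a cube of side $\rho$, then
$$
\int_P\prod_{i=1}^3g_{i,r}^{1/2}\le C_\nu\int_P\prod_{i=1}^3g_{i,\rho}^{1/2}.
$$
\end{lemma}

\begin{proof}
Each point $\zeta$ in the Fourier support of $g_{i,r}$ is a difference $(\xi,\tau)-(\xi',\tau')$ of two frequencies of $F_{\theta_i}$, with $|\xi-\xi'|\le1/r$. Since $\ell(\theta_i)\le1/M$,
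$$
|v_i\cdot\zeta|\le\big|(\xi-\xi')\cdot(\xi+\xi'-2c_i)\big|+\frac2R\le\frac4\rho .
$$
Fix a Schwartz function $\chi$ on $\ZR$ with $\wh\chi=1$ on $[-4,4]$. Comparing Fourier transforms, we find
\begin{equation}\label{along}
g_{i,r}(z)=\int g_{i,r}(z-\rho\sigma v_i)\,\chi(\sigma)\,d\sigma .
\end{equation}

Introduce coordinates $y$ by $z=z_P+\rho(y_1v_1+y_2v_2+y_3v_3)$. Then $|z-z_P|\sim_\nu\rho|y|$ and $dz\sim_\nu\rho^3dy$. Put
$$
h_i=\int_\ZR g_{i,r}(z(y))\,(1+|y|)^{-4}\,dy_i ,
$$
a function of the two coordinates other than $y_i$. On $P$ we have $|y|\lesssim_\nu1$, so \eqref{along} gives $g_{i,r}\lesssim_\nu h_i$ there. By \eqref{semigroup},
$$
\int_{\ZR^2}h_i\lesssim_\nu (g_{i,r}*\phi_\rho)(z_P)\lesssim g_{i,\rho}(z_P).
$$
Therefore \eqref{LW} yields
\[
\int_P\prod_{i=1}^3g_{i,r}^{1/2}\lesssim_\nu\rho^3\prod_{i=1}^3g_{i,\rho}(z_P)^{1/2}\lesssim\int_P\prod_{i=1}^3g_{i,\rho}^{1/2}.\qedhere
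\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
Choose $M$ with $M^\eps\ge C_\nu$. Let $\rho=M^kN$, where $k\ge0$ is the largest integer for which $\rho\le R$. Then $\rho>R/M$ and $C_\nu^k\le R^\eps$. Write
$$
T_Q=\prod_{i=1}^3\|\omega_QF_{\theta_i}\|_6^{2/3}.
$$
By \eqref{bern}, $\|\omega_QF_{\theta_i}\|_6^2\lesssim_N\inf_Qg_{i,N}$. Let $P$ be a lattice cube of side $\rho$. Applying Lemma \ref{step} to the lattice cubes in $P$ of sides $MN,M^2N,\dots,M^kN$ in turn, we obtain
$$
\sum_{Q\subset P}T_Q^{3/2}\lesssim_N\int_P\prod_{i=1}^3g_{i,N}^{1/2}\le R^\eps\int_P\prod_{i=1}^3g_{i,\rho}^{1/2}\lesssim R^\eps\rho^{-3/2}\Big(\sum_{i=1}^3\int_Pg_{i,\rho}\Big)^{3/2}.
$$
The last step holds because the values of $g_{i,\rho}$ on $P$ are comparable. On the other hand, admissibility gives
$$
\sum_{Q\subset P}w_Q^3=\sum_{Q\subset P}\Big(\int_Qw^{3/2}\Big)^2\le N^2\rho^2 .
$$
By H\"older's inequality,
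$$
\sum_{Q\subset P}w_QT_Q\lesssim_NR^\eps\rho^{-1/3}\sum_{i=1}^3\int_Pg_{i,\rho}.
$$
Summing over $P$, and using $\rho>R/M$ and $\int g_{i,\rho}\lesssim\|F\|_2^2$, proves the proposition.
\end{proof}

This completes the proof of Theorem \ref{main}, and with it the proofs of Theorems \ref{max} and \ref{conv}.

\end{document}
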